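\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A short proof of Malle's conjecture for $S_d\times A$]
{A short proof of Malle's conjecture for $S_d\times A$, with $d=3,4,5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

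\begin{abstract}
Masri, Thorne, Tsai and Wang proved Malle's conjecture for $S_d\times A$, where
$d=3,4,5$ and $A$ is any finite abelian group. We give a short proof, in which the
tail estimate follows from H\"older's inequality and a mean value bound for a
multiplicative function of the discriminants of $S_d$-fields.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results}
For a number field $L$, write $L^c$ for its Galois closure and $D_L:=|\Disc(L)|$.
Given a transitive permutation group $G$, call $L$ a \emph{$G$-field} if
$\Gal(L^c/\Q)$, acting on the embeddings of $L$, is isomorphic to $G$ as a
permutation group. Let $N(X,G)$ count the isomorphism classes of $G$-fields with
$D_L<X$. Malle \cite{Mal1,Mal2} predicted that
\[
N(X,G)\sim c(G)X^{1/a(G)}(\log X)^{b(G)-1}
\]
with $c(G)>0$. Here $\ind(g)$ is the degree of $G$ minus the number of cycles of $g$,
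$a(G)$ is the least index of a nonidentity element, and $b(G)$ counts the conjugacy
classes of that index up to the cyclotomic action.

Let $d\geq 3$, let $A$ be an abelian group of order $n$, and let $G=S_d\times A$ act
on $\{1,\dots,d\}\times A$. If $h\neq1$ then $(g,h)$ has no fixed point, so its index
is at least $dn/2>n$, while $\ind(g,1)=n\ind(g)$. Thus $a(G)=n$ and $b(G)=1$. Our
purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Masri--Thorne--Tsai--Wang \cite{MTTW}]\label{thm:main}
Let $d\in\{3,4,5\}$ and let $A$ be any finite abelian group. There is a constant
$c(S_d\times A)>0$ such that, as $X\to\infty$,
\begin{equation}\label{eq:main}
N(X,S_d\times A)\sim c(S_d\times A)X^{1/|A|}.
\end{equation}
\end{theorem}

Wang \cite{W21} had earlier treated the cases where $|A|$ is coprime to $2$, $6$ or
$30$ respectively. As in \cite{MTTW}, finitely many splitting conditions may be imposed
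(Remark \ref{rk:splitting}). The proof also works for every finite nilpotent group $A$
(Remark \ref{rk:nilpotent}).

\subsection{The distribution of $S_d$-fields}
Let $\cF$ be the set of isomorphism classes of $S_d$-fields of degree $d$, and let
$\cF(X):=\{F\in\cF: D_F<X\}$. Throughout, $p$ is a prime, $\omega(k)$ is the number of
primes dividing $k$, and implied constants may depend on $d$ and $A$. We use three
properties of $\cF$, none of which involves $A$.

\begin{hypothesis}\label{hyp}
The family $\cF$ has the following properties.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{HA} (Local conditions) Given \'etale $\Q_v$-algebras $E_v$ of degree $d$ at
finitely many places $v$, the number of $F\in\cF(X)$ with $F\otimes\Q_v\cong E_v$ at
these places is asymptotic to a positive constant times $X$. In particular
$\#\cF(X)\ll X$.
\item\label{HB} (Large square factors are rare) As $Y\to\infty$, we have
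\[
\delta(Y):=\limsup_{X\to\infty}\frac1X\,
\#\{F\in\cF(X): p^2\mid D_F\text{ for some }p>Y\}\longrightarrow0.
\]
\item\label{HC} (Small moduli) There are constants $C,\eta>0$ such that, uniformly for
cubefree $k\leq X^{\eta}$,
\[
\#\{F\in\cF(X): k\mid D_F\}\ll C^{\omega(k)}X/k.
\]
\end{enumerate}
\end{hypothesis}

No rate of convergence is needed in \ref{HA} or \ref{HB}, and $\eta$ may be
arbitrarily small.

\begin{theorem}\label{thm:general}
Let $d\geq3$ satisfy Hypothesis \ref{hyp}. Then \eqref{eq:main} holds, with a positive
constant, for every finite abelian group $A$.
\end{theorem}

For $d=3,4,5$ the hypothesis can be read off from known counts of $S_d$-fields, as we
do in Section \ref{sec:verify}. So Theorem \ref{thm:general} implies
Theorem \ref{thm:main}.

\subsection{The distribution of abelian fields}
Let $\cK$ be the set of Galois extensions $K\subset\overline\Q$ of $\Q$ with group
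isomorphic to $A$. It is nonempty, since $A$ is a quotient of some $(\Z/m\Z)^\times$.
Beyond this we need only a crude bound.

\begin{lemma}\label{lem:abelian}
For squarefree $q$, at most $n^{2\omega(q)}$ fields $K\in\cK$ are unramified at all
primes $p\nmid q$.
\end{lemma}

\begin{proof}
By the Kronecker--Weber theorem, each such $K$ is cut out by a continuous homomorphism
$\prod_{p\mid q}\Z_p^\times\to A$. Each $\Z_p^\times$ is topologically generated by two
elements.
\end{proof}

\subsection{Discussion}
Every $S_d\times A$-field is a compositum $FK$ with $F\in\cF$ and $K\in\cK$. The proof
in \cite{MTTW}, which develops that in \cite{W21}, compares $D_{FK}$ with its upper
bound $D_F^nD_K^d$. It counts pairs by a product lemma, using asymptotics and
uniformity estimates for abelian fields. The discrepancy is then controlled by index
computations and a dyadic decomposition with one variable for each nontrivial conjugacy
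class of $S_d\times A$. This requires an averaged uniformity estimate for $S_d$-fields,
valid for moduli of every size. That estimate is obtained from class groups of resolvent
fields when $d=3,4$, and from a quantitative sieve bound of Bhargava, Cojocaru and
Thorne when $d=5$.

We compare $D_{FK}$ with its lower bound $D_F^n$. For fixed $K$ the quotient takes
finitely many values, and \ref{HA} gives an asymptotic. To sum over $K$, we show that
the number of $K$ that can be paired with a given $F$ has a bounded moment of order
$5/4$. If $K$ ramifies at a large prime, then $F$ is confined to a set of small density,
and H\"older's inequality shows that such pairs are few. The moment bound needs only
\ref{HC}, because the multiplicative function that arises can be majorized by a sum
over small divisors.

This removes all the steps listed in the first paragraph. The three degrees are treated
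together, and the prime factors of $|A|$ play no role. What we quote are two counting
theorems for $S_d$-fields alone, of the kinds that \cite{MTTW} also rests on. The first
is a qualitative consequence of the geometric sieve. The second is a power-saving count
with local conditions, in a form that distinguishes the ramified splitting types.

\subsection{Related work}
The parametrization by pairs and the final passage to the limit are as in
\cite{W21,MTTW}. Fixing a subfield and then summing over it is a standard strategy, used
by Cohen, Diaz y Diaz and Olivier \cite{CDO} and Kl\"uners \cite{Klu}. Alberts, Lemke
Oliver, Wang and Wood \cite{ALOWW} made it into a general framework, with main theorems
for abelian normal subgroups and for wreath products $S_3\wr B$; see also \cite{AB}.
Dixit and Pasupulati \cite{DP} sum over the quadratic subfield in their study of
$S_3\times C_2$-fields. We know of no earlier proof of Theorem \ref{thm:main} in full
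other than that of \cite{MTTW}.

The passage to small divisors in Lemma \ref{lem:mean} is a device of van der Corput
\cite{vdC}, in the form given by Landreau \cite{Lan}. Much more general mean value
bounds from a small level of distribution are due to Chan, Koymans, Pagano and Sofos
\cite{CKPS}, who have also applied them to $6$-torsion in class groups. The first
inequality in \eqref{eq:rankin} is Rankin's trick. Our contribution is to derive the
tail estimate, Proposition \ref{prop:tail}, from these elementary tools.

\section{Background from algebraic number theory}

The first lemma is essentially \cite[Lemma 2.5]{MTTW}. We include a proof.

\begin{lemma}\label{lem:composita}
For $F\in\cF$ and $K\in\cK$ we have $FK\cong F\otimes K$. The map $(F,K)\mapsto FK$ is
a bijection from the pairs with $\sqrt{\Disc(F)}\notin K$ to the isomorphism classes of
$S_d\times A$-fields.
\end{lemma}

\begin{proof}
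The field $F^c\cap K$ is abelian, so it lies in $\Q(\sqrt{\Disc(F)})$, the fixed field of
$A_d$. This quadratic field is not contained in $F$, because $S_{d-1}\not\subset A_d$.
Hence $F\cap K=\Q$, and $FK\cong F\otimes K$ since $K$ is Galois.

If $\sqrt{\Disc(F)}\notin K$, then $F^c\cap K=\Q$. So $\Gal(F^cK/\Q)=S_d\times A$, and
$L=FK$, the fixed field of $S_{d-1}\times1$, is an $S_d\times A$-field. It determines
$K$, because $\Gal(L^c/K)=S_d\times1$ is the normal closure of $\Gal(L^c/L)$. It then
determines $F=L\cap F^c$, because $\Gal(L^c/F^c)=1\times A$ is the centralizer of
$S_d\times1$. Finally, any $S_d\times A$-field arises in this way from the fixed fields
$F$ of $S_{d-1}\times A$ and $K$ of $S_d\times1$ in its Galois closure.
\end{proof}

Write $\fd_{FK/F}$ for the relative discriminant. By the tower formula,
\begin{equation}\label{eq:tower}
D_{FK}^{1/n}=D_F\cdot r(F,K),\qquad\text{where}\quad
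r(F,K):=\Nm(\fd_{FK/F})^{1/n}\geq1.
\end{equation}

\begin{lemma}\label{lem:disc}
For fixed $K$, the number $r(F,K)$ depends only on the algebras $F\otimes\Q_p$ with
$p\mid D_K$. Moreover,
\begin{equation}\label{eq:lower}
r(F,K)\geq\prod_{\substack{p\mid D_K\\ p\nmid D_F}}p^{3/2}
\prod_{\substack{p\mid D_K\\ p\,\|\,D_F}}p^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
If $p\nmid D_K$, then $FK/F$ is unramified above $p$. For any $p$, the $p$-part of
$D_{FK}$ is determined by $FK\otimes\Q_p\cong(F\otimes\Q_p)\otimes K$. This proves the
first claim.

Suppose that, in an extension of degree $m$, every prime above $\fp$ has ramification
index $e_i\geq2$. By Dedekind's theorem on the different, which allows wild
ramification, the exponent of $\fp$ in the relative discriminant is at least
\begin{equation}\label{eq:dedekind}
\sum_i f_i(e_i-1)\geq\frac12\sum_i e_if_i=\frac m2.
\end{equation}
Now let $p\mid D_K$, and let $\fp\mid p$ be a prime of $F$ with $e(\fp/p)=1$. Since $K$
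is Galois, every prime of $FK$ above $\fp$ is ramified over $p$, and hence over $\fp$.
By \eqref{eq:dedekind}, $\fp$ contributes a factor of at least $\Nm(\fp)^{1/2}$ to
$r(F,K)$.

If $p\nmid D_F$, this applies to every $\fp\mid p$ and gives $p^{d/2}\geq p^{3/2}$. If
$p\,\|\,D_F$, it applies to at least one $\fp$, since otherwise \eqref{eq:dedekind} for
$F/\Q$ would give $v_p(D_F)\geq d/2>1$.
\end{proof}

\section{A mean value bound and Hypothesis \ref{hyp}}

\subsection{The mean value bound}
For $B\geq1$, define the multiplicative function
\[
W_B(m):=\prod_{p\,\|\,m}\bigl(1+Bp^{-3/8}\bigr)\prod_{p^2\mid m}(1+B).
\]
For a positive integer $J$ and $0\leq x\leq1$ we have $(1+Bx)^J\leq1+(1+B)^Jx$. Hence
\begin{equation}\label{eq:power}
W_B(m)^J\leq W_{B'}(m),\qquad\text{where}\quad B'=(1+B)^J.
\end{equation}

\begin{lemma}\label{lem:mean}
If \ref{HC} holds, then $\sum_{F\in\cF(X)}W_B(D_F)\ll_B X$ for every $B\geq1$.
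\end{lemma}

\begin{proof}
Put $J=\lceil2/\eta\rceil$ and $B'=(1+B)^J$. Let $w$ be the multiplicative function
supported on cubefree integers with $w(p)=B'p^{-3/8}$ and $w(p^2)=B'$, so that
$W_{B'}(m)\leq\sum_{k\mid m}w(k)$ for all $m$.

Let $m<X$. Fewer than $4/\eta$ primes $p>X^{\eta/4}$ divide $m$, and together they
contribute a factor $O_B(1)$ to $W_B(m)$. For each remaining $p\mid m$ we have
$\gcd(m,p^2)\leq X^{\eta/2}$. Multiply these numbers $\gcd(m,p^2)$ together one at a
time, starting a new product whenever the current one exceeds $X^{\eta/2}$. This gives
pairwise coprime divisors of $m$, each at most $X^\eta$. All but the last exceed
$X^{\eta/2}$, so there are at most $J$ of them. Let $m'$ be one at which $W_B$ is
largest, with $m'=1$ if there are none. By \eqref{eq:power},
\[
W_B(m)\ll_B W_B(m')^J\leq W_{B'}(m')\leq\sum_{k\mid m,\ k\leq X^\eta}w(k).
\]
Taking $m=D_F$, summing over $F$ and applying \ref{HC}, we obtain
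\[
\sum_{F\in\cF(X)}W_B(D_F)\ll_B X\sum_{k\geq1}\frac{C^{\omega(k)}w(k)}{k}
=X\prod_p\Bigl(1+\frac{CB'}{p^{11/8}}+\frac{CB'}{p^{2}}\Bigr)\ll_B X.\qedhere
\]
\end{proof}

\subsection{Verification of Hypothesis \ref{hyp} for $d=3,4,5$}\label{sec:verify}
For a set $\Sigma_v$ of isomorphism classes of \'etale $\Q_v$-algebras of degree $d$,
define its mass by
\[
M(\Sigma_v):=\sum_{E\in\Sigma_v}\frac{1}{\Disc_v(E)\cdot\#\Aut(E)},
\]
where $\Disc_p(E)$ is the power of $p$ generating the discriminant of $E$, and
$\Disc_\infty(E)=1$.

\begin{theorem}[Bhargava {\cite[Theorem 1.3]{BhaSieve}}]\label{thm:bhargava}
Let $d\in\{3,4,5\}$. Choose a set $\Sigma_v$ for every place $v$, such that for all
large $p$ the set $\Sigma_p$ contains every $E$ with $p^2\nmid\Disc_p(E)$. Then
\[
\lim_{X\to\infty}\frac{\#\{F\in\cF(X):F\otimes\Q_v\in\Sigma_v\text{ for all }v\}}{X}
=\frac{M(\Sigma_\infty)}{2}\prod_p\Bigl(1-\frac1p\Bigr)M(\Sigma_p).
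\]
\end{theorem}

The algebras with $p^2\nmid\Disc_p(E)$ have total mass $1+1/p$, and the others have
total mass $O(p^{-2})$, by \cite[Theorem 1.1]{BhaMass}. So the product converges, and we
get \ref{HA}, which goes back to \cite{DH,Bha4,Bha5}. We also see that the proportion of
fields with $p^2\nmid D_F$ for all $p>Y$ is $\prod_{p>Y}(1-O(p^{-2}))$. This tends to
$1$, which is \ref{HB}.

The \emph{splitting type} $\sigma$ of $p$ in $F$ is the multiset of pairs $(e_i,f_i)$
attached to the primes above $p$. Put $j(\sigma):=\sum_if_i(e_i-1)$. For $d\leq5$ there
are at most $17$ types, and for $p>5$ ramification is tame, so that
$v_p(D_F)=j(\sigma)$. The next result is due to Taniguchi and Thorne
\cite[Theorem 1.3]{TT} for $d=3$, and to Cho and Kim \cite[Theorems 6.1 and 7.1]{CK} for
$d=4,5$; for $d=5$ see also \cite[Theorem 6]{MTT}. The densities $\mu_p$ are listed in
\cite[Sections 2, 6 and 7]{CK}.

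\begin{theorem}\label{thm:power}
Let $d\in\{3,4,5\}$. There are $c_d,\alpha,\beta>0$ with the following property. For
squarefree $q$ coprime to $30$, the number of $F\in\cF(X)$ with a prescribed splitting
type $\sigma_p$ at each $p\mid q$ is
\[
c_dX\prod_{p\mid q}\mu_p(\sigma_p)+O\bigl(q^\beta X^{1-\alpha}\bigr),
\]
where $0<\mu_p(\sigma)\leq p^{-j(\sigma)}$ and the implied constant depends only on $d$.
\end{theorem}

Let $k$ be cubefree, so that its part coprime to $30$ is at least $k/900$. If
$k\mid D_F$, then $j(\sigma_p)\geq v_p(k)$ for each $p>5$ dividing $k$. Summing over
these types gives
\[
\#\{F\in\cF(X):k\mid D_F\}\ll17^{\omega(k)}\bigl(X/k+k^\beta X^{1-\alpha}\bigr).
\]
This proves \ref{HC} with $C=17$ and $\eta=\alpha/(\beta+1)$.

\section{Proof of Theorem \ref{thm:general}}

Assume Hypothesis \ref{hyp} and put $T=X^{1/n}$. By Lemma \ref{lem:composita} and
\eqref{eq:tower}, we have $N(X,S_d\times A)=\sum_{K\in\cK}N_K(T)$, where
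\[
N_K(T):=\#\bigl\{F\in\cF: D_F\,r(F,K)<T,\ \sqrt{\Disc(F)}\notin K\bigr\}.
\]
Let $\cK_Y$ be the set of $K\in\cK$ that are unramified at all primes $p>Y$. It is
finite by Lemma \ref{lem:abelian}.

\subsection{A fixed abelian field}

\begin{lemma}\label{lem:fixed}
For each $K\in\cK$ there is a constant $c_K>0$ with $N_K(T)\sim c_KT$.
\end{lemma}

\begin{proof}
Divide $\cF$ into finitely many classes according to the algebras $F\otimes\Q_p$ for
$p\mid D_K$. On each class $r(F,K)$ is constant, by Lemma \ref{lem:disc}. So \ref{HA}
shows that the number of $F$ with $D_F\,r(F,K)<T$ is asymptotic to $c_KT$ for some
$c_K>0$.

It remains to see that only $o(T)$ fields $F\in\cF(T)$ have $\sqrt{\Disc(F)}\in K$. For
such a field, every $p\,\|\,D_F$ ramifies in $K$. So for any $Z\geq D_K$, either
$p^2\mid D_F$ for some $p>Z$, or $F$ is unramified at all $p>Z$. By Hermite's theorem
the second case allows only finitely many $F$. The number of fields in question is
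therefore at most $(\delta(Z)+o(1))T$, and $\delta(Z)\to0$ by \ref{HB}.
\end{proof}

\subsection{The tail estimate}

\begin{proposition}\label{prop:tail}
Uniformly for $Y\geq1$, we have
\[
\limsup_{T\to\infty}\frac1T\sum_{K\notin\cK_Y}N_K(T)
\ll\bigl(Y^{-1/2}+\delta(Y)\bigr)^{1/5}.
\]
\end{proposition}

\begin{proof}
For $F\in\cF(T)$, let $\nu(F)$ be the number of $K\in\cK$ with $D_F\,r(F,K)<T$. Group the
fields $K$ according to their sets of ramified primes. Lemma \ref{lem:abelian} and
\eqref{eq:lower} give
\begin{equation}\label{eq:rankin}
\nu(F)\leq\sum_{K\in\cK}\Bigl(\frac{T}{D_F\,r(F,K)}\Bigr)^{3/4}
\leq\Bigl(\frac T{D_F}\Bigr)^{3/4}W_{n^2}(D_F)
\prod_{p\nmid D_F}\bigl(1+n^2p^{-9/8}\bigr).
\end{equation}
The last product is $O(1)$. By \eqref{eq:power} we have
$W_{n^2}^{5/4}\leq W_{n^2}^2\leq W_B$ with $B=(1+n^2)^2$. Hence, by
Lemma \ref{lem:mean} and partial summation,
\begin{equation}\label{eq:moment}
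\sum_{F\in\cF(T)}\nu(F)^{5/4}
\ll\sum_{F\in\cF(T)}\Bigl(\frac T{D_F}\Bigr)^{15/16}W_B(D_F)\ll T.
\end{equation}

Now suppose that $D_F\,r(F,K)<T$ and that $K$ ramifies at a prime $p>Y$. By
\eqref{eq:lower}, either $r(F,K)>Y^{1/2}$ or $p^2\mid D_F$. So $F$ lies in the set
\[
\mathcal E:=\cF(TY^{-1/2})\cup\{F\in\cF(T):p^2\mid D_F\text{ for some }p>Y\},
\]
which satisfies $\limsup_{T\to\infty}\#\mathcal E/T\ll Y^{-1/2}+\delta(Y)$. By H\"older's
inequality and \eqref{eq:moment},
\[
\sum_{K\notin\cK_Y}N_K(T)\leq\sum_{F\in\mathcal E}\nu(F)
\ll(\#\mathcal E)^{1/5}\,T^{4/5}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Put $C_Y:=\sum_{K\in\cK_Y}c_K$. Lemma \ref{lem:fixed} and Proposition \ref{prop:tail}
give
\[
C_Y\leq\liminf_{X\to\infty}\frac{N(X,S_d\times A)}{X^{1/n}}
\leq\limsup_{X\to\infty}\frac{N(X,S_d\times A)}{X^{1/n}}
\leq C_Y+O\bigl((Y^{-1/2}+\delta(Y))^{1/5}\bigr).
\]
Any one value of $Y$ shows that the upper limit is finite, so the nondecreasing function
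$C_Y$ is bounded. Letting $Y\to\infty$ and using \ref{HB}, we obtain \eqref{eq:main} with
\[
c(S_d\times A)=\sum_{K\in\cK}c_K.
\]
This is positive because $\cK$ is nonempty. Theorems \ref{thm:general} and
\ref{thm:main} follow. \qed

\medskip
We end with three complements, which are not needed above.

\begin{remark}\label{rk:splitting}
Suppose that $F\otimes\Q_v$ and $K\otimes\Q_v$ are prescribed at finitely many places,
possibly including $\infty$. Restrict $\cK$ accordingly, and add these places to those
defining the classes in Lemma \ref{lem:fixed}. The tail can only decrease, so the count
is again $(c+o(1))X^{1/n}$, with $c>0$ as soon as some $K\in\cK$ meets the conditions. A
splitting condition on $FK$ is a finite disjoint union of conditions of this kind. In
particular we recover the count of $S_d$-unitary CM fields in \cite{MTTW}, where $F$ is
totally real and $K$ is imaginary quadratic.
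\end{remark}

\begin{remark}\label{rk:nilpotent}
Theorems \ref{thm:main} and \ref{thm:general} hold for every finite nilpotent group $A$
in its regular representation. Commutativity was used in three places. First, $\cK$ is
still nonempty, by Shafarevich's theorem. Second, Lemma \ref{lem:composita} still holds,
because a nilpotent quotient of $S_d$ has order at most $2$. Third, for
Lemma \ref{lem:abelian} it suffices to bound the homomorphisms to each Sylow subgroup
$A_\ell$. By the Kronecker--Weber theorem and Burnside's basis theorem, the Galois group
of the maximal pro-$\ell$ extension of $\Q$ unramified outside $q\infty$ is
topologically generated by $2\omega(q)$ elements. So there are at most
$|A_\ell|^{2\omega(q)}$ such homomorphisms. Mishra and Ray \cite{MR} treat these products
over any number field, under conditions on the nilpotent factor.
\end{remark}

\begin{remark}
Hypothesis \ref{hyp} differs from the hypothesis of the conditional result
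\cite[Theorem 1.3]{MTTW}. The averaged uniformity estimate assumed there also bounds our
tail directly. Let $g_1,\dots,g_m$ represent the nontrivial classes of $S_d$, and put
$\rho_i=\min_{h\neq1}\ind(g_i,h)/n-\ind(g_i)$. Consider tuples $(F,q_1,\dots,q_m)$ with
$F\in\cF(X)$ and $q_i\in[Q_i,2Q_i)$ squarefree and coprime to $d!$, such that inertia at
each $p\mid q_i$ is conjugate to $\langle g_i\rangle$. The assumption is that there are
$O(X\prod Q_i^{s_i})$ of them, for some $s_i<\rho_i$.

Given $(F,K)$, factor the product of the primes $p\nmid n\,d!$ ramified in $K$ as
$q_0q_1\cdots q_m$ according to their inertia in $F$, with $q_0$ coprime to $D_F$. The
tame discriminant formula gives $r(F,K)\geq q_0^{3/2}\prod_{i\geq1}q_i^{\rho_i}$. By
Lemma \ref{lem:abelian}, the number of pairs with $D_F\,r(F,K)<T$ and all
$q_i\in[Q_i,2Q_i)$ is
\[
\ll_\epsilon T\,(Q_0\cdots Q_m)^{\epsilon}\,Q_0^{-1/2}\prod_{i\geq1}Q_i^{s_i-\rho_i}.
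\]
Summing over powers of two with $\prod_i 2Q_i>Y>n\,d!$ gives
$\sum_{K\notin\cK_Y}N_K(T)\ll TY^{-\kappa}$ for some $\kappa>0$. The rest of our proof
needs only \ref{HA} and the fact that the fields with a given quadratic resolvent have
density zero. In \cite[Section 4.3]{MTTW} the corresponding step uses the explicit local
densities known for $d\leq5$.
\end{remark}

\end{document}
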